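# The Vafa–Witten Theorem and the Symmetry of Lattice Gauge Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson's measures on the space of lattice connections, with or without dynamical staggered quarks, are studied for every compact structure group, every dimension and every coupling.

First we couple a source of strength $h$ to an arbitrary local parity-odd function of the gauge field and prove that the free energy changes only by $o(h)$. The bound is uniform in the volume and holds for all non-negative quark masses, at zero and at positive temperature. This proves the assertion of Vafa and Witten for lattice QCD with staggered quarks, without any regularity assumption on the free energy. Next we show that, for massive quarks, every periodic Gibbs measure decomposes into extremal ones that are invariant under all link reflections. Finally, in pure Yang–Mills theory these components are invariant under all isometries of the lattice and reflection positive in all its mirrors.

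## 1 Introduction

Path integral quantization of a gauge theory needs a measure on the space of gauge orbits. For generalized connections, Ashtekar and Lewandowski [4] supplied a kinematical one, the induced Haar measure $\mu_0$. Fleischhack [12] sorted the connections by their stabilizers in the gauge group, proved that this yields a stratification, and showed that $\mu_0$ is carried by the generic stratum. He closed with questions about measures that come from an action, about characteristic classes, and about matter fields.

Over the infinite cubic lattice such measures exist in every dimension: they are the Gibbs measures of Wilson's action [25]. The gauge orbit type cannot tell them apart, because all of them live on the generic stratum (see Section 6). The difficult symmetry question concerns space-time instead, since a Gibbs measure may be less symmetric than its action. For instance, the density of the second Chern class might have a non-zero mean, which would violate parity spontaneously. The field might also arrange itself in a crystal of flux tubes, as in the semiclassical configurations of [2]. At strong coupling uniqueness of the Gibbs measure excludes this [19]. For the Ising model, correlation inequalities control the homogeneous states at all temperatures [8], but no such inequalities are available for non-abelian gauge groups.

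In 1984 Vafa and Witten [24] argued that vector-like gauge theories cannot break parity spontaneously. A parity-odd term in the Hamiltonian becomes a phase in the Euclidean integral, so it cannot lower the vacuum energy. Azcoiti and Galante [5] pointed out that the conclusion presupposes a regularity of the free energy which is itself in doubt if parity is broken. Further objections concern positive temperature [10] and the admissible order parameters [11]. An argument specific to the $\theta$-term was proposed in [1].

Reflection positivity gives part of the answer. Odd observables are negatively correlated with their mirror translates (cf. [22]), so they have no uniform long-range order in the periodic state. This does not control the states selected by an infinitesimal source, as an example in Section 5.3 shows. Biskup and Kotecký [7] pass from the torus to all translation invariant Gibbs measures, but they need the unwanted patterns to be strongly suppressed.

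We prove three results, none of which needs a small or large parameter. To our knowledge they are new outside the regimes covered by convergent expansions.

1. The free energy has no cusp in any parity-odd gluonic direction, and the corresponding condensates vanish (Theorem 5.1, Corollary 5.3).
2. For massive quarks, no boundary condition breaks a link reflection on a set of positive density. Periodic Gibbs measures have only reflection invariant extremal components (Theorem 6.1).
3. Without quarks, the same holds for all translations, rotations and reflections of the lattice (Theorem 7.1, Corollary 7.3).

Several tools are classical. Reflection positivity for gauge fields is due to Osterwalder and Seiler [19], and strict positivity of the transfer matrix to Lüscher [18]. For staggered quarks see [23, 21]. The chessboard estimate is from [13], and its use as a seminorm from [6, 16]. One step imitates the proof of Gaussian domination [14]. The new ingredient is a reduction of every odd observable, up to a small error in that seminorm, to a bounded anti-Hermitian operator.

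The paper is organized as follows. Sections 2 and 3 fix the model and its reflections. Section 4 contains the reduction lemma, and Section 5 the parity theorem. Section 6 treats the Gibbs measures, and Section 7 the remaining lattice symmetries.

## 2 Preliminaries

- $G\subseteq U(N)$ is a closed subgroup, $d\ge2$ and $\beta>0$. The quarks are described by a unitary representation $R$ of $G$ on $\mathbb C^{N'}$ and a Hermitian mass matrix $m\ge0$ commuting with $R$. Pure Yang–Mills theory is the case $N'=0$. Constants may depend on these data, but never on the volume.

- The lattice is $\mathbb T_n=(\mathbb Z/n)^d$, where $n\ge4$ is a power of two. At positive temperature the last factor is replaced by $\mathbb Z/n_T$ with a fixed even $n_T\ge4$. The directions of length $n$ are called **long**. At positive temperature every box is understood to contain the whole thermal circle.

- A connection assigns $U_{xy}=U_{yx}^{-1}\in G$ to each link, and $\mu_0$ is the product of the Haar measures. Gauge transforms act by $U_{xy}\mapsto g_x^{-1}U_{xy}g_y$.

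- A **gluonic observable** is a real continuous function $F$ of finitely many links of the infinite lattice. For large $n$ it is also a function on $\mathbb T_n$. A lattice isometry $\pi$ acts by $(\pi F)(U)=F\big((U_{\pi x,\pi y})\big)$. The translate of $F$ by $x$ is $F_x$.

- A **link reflection** is a map $x_i\mapsto 2t+1-x_i$ in a long direction, with $t\in\mathbb Z$. These maps generate a group $\mathcal E$. It contains the space inversion through the centre of a spatial cube and all even translations in long directions.

- The staggered phases are signs $\eta_{xy}=-\eta_{yx}$ on the links. Their product is $-1$ around every plaquette and around every straight cycle of the torus. (These are the usual phases with antiperiodic boundary conditions.) Such loops generate all cycles. Hence two choices of $\eta$ differ by factors $s_xs_y$, with signs $s_x$ that are unique up to a common sign.

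- The Dirac operator is $(D\chi)_x=\sum_{y\sim x}\eta_{xy}R(U_{xy})\chi_y$. It is anti-Hermitian, commutes with $m$ and anticommutes with $(-1)^{x_1+\dots+x_d}$. Therefore $\det(m+D)=\det(m-D)\ge\det D\ge0$.

- $\mathfrak A$ is the algebra of continuous functions of $U$ with values in the even part of the complex Grassmann algebra generated by the $\chi_{xa},\bar\chi_{xa}$. For a set $X$ of sites, $\mathfrak A(X)$ uses only the sites in $X$ and the links between them. The norm $\|A\|$ is the sum of the supremum norms of the coefficients; it is submultiplicative. An element is a **polynomial** if its coefficients are finite sums of products of matrix elements of representations of $G$. Polynomials are dense.

- $\int A$ is the $\mu_0$-integral of the coefficient of $\prod\bar\chi_{xa}\chi_{xa}$. It is invariant under gauge transforms, which act on the quarks by $\chi_x\mapsto R(g_x)^{-1}\chi_x$ and $\bar\chi_x\mapsto\bar\chi_xR(g_x)$.

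- Let $U_p$ be the holonomy around the plaquette $p$. We set
$$S=\beta\sum_p\operatorname{Re}\operatorname{tr}U_p+\bar\chi(D+m)\chi,\qquad Z=\int e^S,\qquad \langle A\rangle=\frac1Z\int Ae^S .$$
On functions of $U$, this is the expectation for the probability measure
$$d\mu_n=Z^{-1}e^{\beta\sum_p\operatorname{Re}\operatorname{tr}U_p}\det(D+m)\,d\mu_0 .$$
It is invariant under all isometries of $\mathbb T_n$. The inequality $Z>0$ is contained in Lemma 4.1.

## 3 Reflections

Let $\theta$ be a link reflection of $\mathbb T_n$. Its mirror consists of two opposite hyperplanes, which cut the torus into halves $\mathbb T^-$ and $\mathbb T^+$. The links that are cut are called **crossing**. Their endpoints in $\mathbb T^-$ form two boundary layers, whose union we denote by $\partial$.

The signs $\eta_{\theta y,\theta x}$ are again staggered phases. So there are signs $s_x$ with
$$s_xs_y\,\eta_{xy}=\eta_{\theta y,\theta x}.\tag{1}$$

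**Definition 3.1.** $\Theta$ is the antilinear, order-reversing map with $\Theta f=\overline{\theta f}$ on functions of $U$ and
$$\Theta\chi_{xa}=s_x\bar\chi_{\theta x,a},\qquad\Theta\bar\chi_{xa}=s_x\chi_{\theta x,a}.$$

**Lemma 3.2.**

1. $\Theta$ is an isometric involution with $\Theta S=S$ and $\int\Theta A=\overline{\int A}$.
2. On $\mathfrak A$, the map $\Theta$ depends only on $\theta$. If $\Theta'$ belongs to $\theta'$, then $\Theta'\Theta\Theta'$ belongs to $\theta'\theta\theta'$.
3. The common sign can be chosen so that $s_x=\eta_{x,\theta x}$ for all $x\in\partial$.

*Proof.*

1. We have $\Theta(\bar\chi_xR(U_{xy})\chi_y)=s_xs_y\,\bar\chi_{\theta y}R(U_{\theta y,\theta x})\chi_{\theta x}$, so (1) expresses the invariance of the hopping term. The other terms of $S$ and the top monomial are invariant as well. By (1), the product $s_xs_{\theta x}$ is constant, and it equals $1$ on a crossing link. Thus $\Theta^2=1$.

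2. The common sign does not affect even elements. The map $\Theta'\Theta\Theta'$ has the form in Definition 3.1 and preserves the hopping term. Hence its signs satisfy (1) for $\theta'\theta\theta'$.

3. Join $x,y\in\partial$ by a path in $\mathbb T^-$. Together with its mirror image and two crossing links, this path forms a loop. By (1), the product of $\eta$ around the loop is $-(s_x\eta_{x,\theta x})(s_y\eta_{y,\theta y})$. If the path is one link of a boundary layer, the loop is a plaquette. If the path runs straight across $\mathbb T^-$, the loop is a straight cycle. In both cases the product is $-1$. So $s_x\eta_{x,\theta x}$ is constant on $\partial$. **qed**

Write $S=S^-+\Theta S^-+S^0$, where $S^-\in\mathfrak A(\mathbb T^-)$ and $S^0$ collects the terms containing a crossing link. The crossing links have no common endpoints. In the integral of a gauge invariant element we may therefore set all of them to $1$. By Lemma 3.2 we then have
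$$S^0=\beta\sum_{e}\operatorname{Re}\operatorname{tr}(U_eU_{\theta e}^{-1})+\sum_{x\in\partial}\sum_a\big(\bar\chi_{xa}\,\Theta\bar\chi_{xa}+\chi_{xa}\,\Theta\chi_{xa}\big),$$
where $e$ runs through the links of the two boundary layers. Moreover,
$$e^{\beta\operatorname{Re}\operatorname{tr}(uv^{-1})}=\sum_\rho c_\rho\sum_{i,j}\rho_{ij}(u)\overline{\rho_{ij}(v)},\qquad c_\rho>0\ \text{ for every irreducible }\rho.\tag{2}$$
To see this, expand the exponential. Every irreducible representation of $G$ occurs in a tensor product of copies of the defining representation and its conjugate. The series converges absolutely and uniformly.

If $f'\Theta g'$ is even, then
$$(f\,\Theta g)(f'\,\Theta g')=ff'\,\Theta(gg').\tag{3}$$
Consequently $e^{S^0}=\sum_\alpha f_\alpha\,\Theta f_\alpha$. Each $f_\alpha$ is the product of a Grassmann monomial and one factor $\sqrt{c_\rho}\,\rho_{ij}(U_e)$ per link. Since no $c_\rho$ vanishes, the $f_\alpha$ form a *basis* of the polynomials, even and odd, in the variables of the boundary layers.

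**Definition 3.3.** A **window** of $\theta$ is a set $W=X\cup\theta X$, where $X$ is a box in one boundary layer. Let $K_W$ be the exponential of the sum of those terms of $S^0$ that belong to $\mathfrak A(W)$. An element $B\in\mathfrak A(W)$ is **elementary** if $B=P/K_W$ for a gauge invariant polynomial $P\in\mathfrak A(W)$ with $\Theta P=-P$.

Set the crossing links to $1$ and expand $P$ in the basis belonging to $X$:
$$P=\sum_{\alpha,\alpha'}M_{\alpha\alpha'}\,f_\alpha\,\Theta f_{\alpha'}.$$
The matrix $M$ has finitely many non-zero entries, and $\Theta P=-P$ means $M^*=-M$. Let $|B|$ be its operator norm, maximized over the two choices of the half called $\mathbb T^-$.

**Lemma 3.4.** Let $F,F'\in\mathfrak A(\mathbb T^-)$ be gauge invariant. Then $\langle F\,\Theta F\rangle\ge0$. If $B_1,\dots,B_k$, $k\ge0$, are elementary in disjoint windows of $\theta$ and $\lambda\in\mathbb R$, then
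$$\Big|\Big\langle F\,\Theta F'\prod_j(1+\lambda B_j)\Big\rangle\Big|^2\le\langle F\,\Theta F\rangle\,\langle F'\,\Theta F'\rangle\prod_j\big(1+\lambda^2|B_j|^2\big).$$

*Proof.* The element $K_{W_j}(1+\lambda B_j)=K_{W_j}+\lambda P_j$ has the coefficient matrix $1+\lambda M_j$. Since $M_j$ is anti-Hermitian, the norm of this matrix is at most $(1+\lambda^2|B_j|^2)^{1/2}$. By (3),
$$e^{S^0}\prod_j(1+\lambda B_j)=\sum_{\alpha,\alpha'}Y_{\alpha\alpha'}f_\alpha\,\Theta f_{\alpha'},$$
where $Y$ is the tensor product of these matrices with an identity.

Let $a_\alpha$ and $a'_\alpha$ be the integrals of $Fe^{S^-}f_\alpha$ and $F'e^{S^-}f_\alpha$ over the variables of $\mathbb T^-$. The expectation on the left is $Z^{-1}\sum Y_{\alpha\alpha'}a_\alpha\overline{a'_{\alpha'}}$. Likewise $\langle F\,\Theta F\rangle=Z^{-1}\sum|a_\alpha|^2$, and the same holds for $F'$. The Schwarz inequality finishes the proof. **qed**

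## 4 Reducing the Problem to Two Layers

### 4.1 An A Priori Bound

**Lemma 4.1.** There is a constant $c$ with $Z\ge c^{-|\mathbb T_n|}$ and $|\langle A\rangle|\le c^{|\mathbb T_n|}\|A\|$ for all $A\in\mathfrak A$.

*Proof.* We have $|\int Ae^S|\le\|A\|e^{\|S\|}$ and $\|S\|=O(|\mathbb T_n|)$. It therefore suffices to bound $\int w\,d\mu_0$ from below, where $w=\det(D+m)\ge0$.

- In each link variable, $w$ is a polynomial of degree at most $2N'$ in the entries of $R$ and $\bar R$. So $w$ lies in a space of functions that is invariant under left translations and has dimension $k\le c_1^{|\mathbb T_n|}$. In such a space $\sup|w|^2\le k\int|w|^2d\mu_0$. As $w\geq 0$, this gives $\int w\,d\mu_0\ge\sup w/k$.

- For the trivial connection, $D$ is a sum of anticommuting operators $D_i$, one for each direction. Thus $-D^2\ge-D_1^2$. On each straight cycle in direction 1 we have $|\det D_1|=\prod_{\zeta^n=-1}|1-\zeta^2|=4$. Hence $\sup w\ge1$. **qed**

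### 4.2 The Chessboard Seminorm

Fix a power of two $\ell\ge4$ and let $n\ge2\ell$. The box $C_0$ is given by $-\ell/2<x_i\le\ell/2$ in the long directions. Its translates by multiples of $\ell$ in these directions are the **cells**. They partition the sites, and $J$ denotes their number. We choose $\eta$ on $C_0$ independently of $n$.

Consider the link reflections whose mirrors run between cells or through their centres. The corresponding maps $\Theta$ generate a finite group $\mathcal R$ acting on $\mathfrak A$, and this group permutes the cells. For $A\in\mathfrak A(C)$ and $r\in\mathcal R$ we call $rA$ an **image** of $A$ in the cell $rC$.

**Definition 4.2.** For $A$ in the algebra of a cell, let
$$z(A)=\max\Big|\Big\langle\prod_CA_C\Big\rangle\Big|^{1/J},$$
where the maximum is over all choices of an image $A_C$ of $A$ in every cell $C$.

**Lemma 4.3.**

1. $|\langle\prod_CA_C\rangle|\le\prod_Cz(A_C)$ for arbitrary $A_C\in\mathfrak A(C)$.
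2. $z$ is an $\mathcal R$-invariant seminorm, and $z(A)\le c^{|C_0|}\|A\|$.
3. If $\bar A$ is the gauge average of $A$, then $z(A-\bar A)=0$.
4. If the integral of $Ae^S$ over some of the variables of the cell of $A$ vanishes identically, then $z(A)=0$.

*Proof.* Gauge transforms in one cell do not act on the algebras of the other cells. So each factor in $\langle\prod A_C\rangle$ may be replaced by its gauge average. This proves 3. The hypothesis of 4 passes to all images, which proves 4.

For 1 we may assume that the $A_C$ are gauge invariant. By homogeneity it suffices to show that the left side is at most $1$ whenever all $z(A_C)\le1$. Consider the finitely many products in which every cell carries an image of one of the $A_C$, and choose one that maximizes $|\langle\cdot\rangle|$. Apply Lemma 3.4 with $k=0$ to a mirror between cells. It shows that replacing either half by the reflection of the other gives another maximizer. Starting from one cell, we can thus repeatedly double a box filled with images of a single $A_C$, until it covers the torus. So the maximum is at most $z(A_C)^J\le1$.

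Expanding the product for $A+A'$ and using 1 gives $z(A+A')^J\le(z(A)+z(A'))^J$. The bound in 2 follows from Lemma 4.1. **qed**

### 4.3 The Reduction Lemma

We write boxes as $[a,t]\times Q$, where the interval refers to direction 1. The box $Q^+$ is $Q$ enlarged by one site at both ends of each long direction. The next lemma removes the top layer from the support of an observable.

**Lemma 4.4.** Let $a<t$ and $[a,t+1]\times Q^+\subseteq C_0$. For every $A\in\mathfrak A([a,t+1]\times Q)$ and $\delta>0$ there is an $A'\in\mathfrak A([a,t]\times Q^+)$ such that $z(A-A')\le\delta$ for all $n$.

*Proof.*

1. By Lemma 4.3 we may assume that $A$ is gauge invariant. Let $X=\{t\}\times Q$ and write $x'=x+e_1$. For the links and sites of $X$ set
$$v_{xy}=U_{xx'}U_{x'y'}U_{y'y},\qquad\zeta_x=R(U_{xx'})\chi_{x'},\qquad\bar\zeta_x=\bar\chi_{x'}R(U_{x'x}).$$
A gauge transform in the top layer makes all $U_{xx'}$ trivial. Hence $A$ is a function of $v,\zeta,\bar\zeta$ and of the variables in $[a,t]\times Q$.

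2. Let $\int_X$ be the integral over the link and Grassmann variables of $X$. The quantities $v,\zeta,\bar\zeta$ do not involve these variables. The factors of $e^S$ that do involve them have the product $Kr$, where
$$K=\prod_{\{x,y\}\subseteq X}e^{\beta\operatorname{Re}\operatorname{tr}(U_{xy}v_{xy}^{-1})}\prod_{x\in X}e^{\eta_{xx'}(\bar\chi_x\zeta_x-\bar\zeta_x\chi_x)},$$
the first product being over links, and $r\in\mathfrak A([t-1,t]\times Q^+)$. Both $K$ and $r$ are exponentials, hence invertible.

3. The map $q\mapsto\int_XqK$ sends the polynomials in the variables of $X$ *onto* the polynomials in $v,\zeta,\bar\zeta$. Indeed, by (2) it multiplies each matrix element of a link variable by a non-zero number. On the quark variables it is the Grassmann Fourier transform. This transform is bijective, and it preserves parity because the number of generators is even.

4. We treat all other variables as coefficients and use the density of the polynomials. This gives a $q\in\mathfrak A([a,t]\times Q^+)$ for which
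$$E=\int_XAKr-\int_XqK$$
has arbitrarily small norm.

5. Put
$$A'=q\,r^{-1},\qquad A''=E\,(Kr)^{-1}\prod_{x\in X,\,a}\bar\chi_{xa}\chi_{xa}.$$
Then $\int_X(A-A'-A'')Kr=0$. By Lemma 4.3,
$$z(A-A')\le z(A'')\le c^{|C_0|}\,\|(Kr)^{-1}\|\,\|E\|.$$
None of these objects depends on $n$, and $\|E\|$ can be made as small as we wish. **qed**

By reflection, the bottom layer can be removed in the same way.

## 5 The Parity Theorem

This is our main result.

**Theorem 5.1.** Let $F$ be a gluonic observable, $\pi\in\mathcal E$ and $\phi=F-\pi F$. For every $\varepsilon>0$ there is an $h_0>0$ such that
$$\int\exp\Big(\sum_{x\in\mathbb T_n}h_x\phi_x\Big)\,d\mu_n\le\exp\Big(\varepsilon\sum_{x\in\mathbb T_n}|h_x|\Big)$$
for all sufficiently large $n$ and all $h:\mathbb T_n\to[-h_0,h_0]$.

### 5.1 The Idea

Think of the partition function as the trace of a product of transfer matrices. An observable that is odd under a reflection should act there as an anti-Hermitian operator $B$. Then $\|1+hB\|=1+O(h^2)$, so the source cannot increase the partition function to first order. This estimate does not refer to any particular vacuum, which is why it controls all phases at once.

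A general observable extends over many layers, and the operator representing it need not be bounded. Lemma 4.4 replaces it by a bounded operator on two layers, at the price of an error in every cell. These errors contain quark fields, so positivity of $\mu_n$ does not control them. The seminorm $z$ does.

### 5.2 The Proof

*Proof.*

1. Write $\pi=\theta_j\cdots\theta_1$ with link reflections $\theta_i$, and let $F^{(i)}=\theta_{i-1}\cdots\theta_1F$. Then $\phi=\sum_i(F^{(i)}-\theta_iF^{(i)})$. By Hölder's inequality it suffices to treat one summand. So we may assume $\Theta\phi=-\phi$, where $\Theta$ belongs to the reflection $x_1\mapsto1-x_1$.

2. Let $\phi$ be supported in the box $-\rho<x_i\le\rho$, and choose $\ell\ge6\rho$. Fix $\delta>0$. *There is an elementary $B$, in a window $W=[0,1]\times Q\subseteq C_0$, with $z(\phi-B)\le\delta$ for all $n$.*

   - Apply Lemma 4.4 $\rho-1$ times from above and $\rho-1$ times from below. This gives a $B'\in\mathfrak A(W)$ with $z(\phi-B')\le\delta/2$.
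   - Replace $B'$ by the gauge average of $(B'-\Theta B')/2$. By Lemma 4.3 the bound is preserved.
   - Approximate $B'K_W$ in norm by a polynomial. Take its gauge average and its $\Theta$-odd part, and divide by $K_W$. Since $K_W$ is gauge invariant and $\Theta K_W=K_W$, the result is elementary and as close to $B'$ as we wish.

3. By Lemma 3.2, every image of $B$ is elementary, in a window at the middle of its cell in direction 1. Up to translation, the images arise from $B$ by finitely many reflections and sign changes of the generators. Hence there is a constant $b$, independent of $n$, with $|rB|\le b$ for all $r\in\mathcal R$.

4. *For real $\lambda$ we have $z(1+\lambda B)\le\kappa:=(1+\lambda^2b^2)^{1/2}$.*

   - Consider all products in which each cell carries either $1$ or an image of $(1+\lambda B)/\kappa$. Call the cells of the second kind occupied. Among the maximizers of $|\langle\cdot\rangle|$ choose one with the fewest occupied cells.
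   - Suppose it has an occupied cell. Take the mirror in direction 1 through the centre of that cell. The occupied cells cut by this mirror carry elementary insertions in disjoint windows. Every other occupied cell lies in one half.
   - By Lemma 3.4, the value of our product is at most the geometric mean of the values of two other products. These are obtained by emptying the cut cells and reflecting one half or the other.
   - Both are therefore maximizers, and one of them has fewer occupied cells. This is a contradiction. So the maximum is $\langle1\rangle=1$.

5. For $|\lambda|\le1$, Lemma 4.3 now gives
$$z(e^{\lambda\phi})\le z(1+\lambda B)+|\lambda|\,z(\phi-B)+z(e^{\lambda\phi}-1-\lambda\phi)\le1+\delta|\lambda|+c_\delta\lambda^2 .$$
Thus $z(e^{\lambda\phi})\le e^{2\delta|\lambda|}$ for $|\lambda|\le\lambda_0$, where $\lambda_0>0$ does not depend on $n$.

6. Let $k=|C_0|$. Split $\mathbb T_n$ into the $k$ classes of sites that occupy the same position in their cells. A translation by $\ell$ in a long direction is a product of two of the reflections defining $\mathcal R$. So, after translating a class to the origin, its observables $\phi_x$ are images of $\phi$, one in each cell. Hölder's inequality and Lemma 4.3 yield
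$$\int e^{\sum_xh_x\phi_x}\,d\mu_n\le\prod_xz(e^{kh_x\phi})^{1/k}\le e^{2\delta\sum_x|h_x|}$$
whenever $|h_x|\le\lambda_0/k$ for all $x$. Take $\delta=\varepsilon/2$. **qed**

### 5.3 Vanishing of the Condensates

The first consequence covers every perturbation that is small per unit volume, whatever its form.

**Corollary 5.2.** In the situation of Theorem 5.1, let $\nu$ be a probability measure with $\nu\le e^{\kappa|\mathbb T_n|}\mu_n$. Then
$$\frac1{|\mathbb T_n|}\sum_x|\nu(\phi_x)|\le\varepsilon+\frac{\kappa}{h_0}.$$

*Proof.* Choose $h_x=h_0\operatorname{sgn}\nu(\phi_x)$. Jensen's inequality gives
$$h_0\sum_x|\nu(\phi_x)|\le\log\nu\big(e^{\sum h_x\phi_x}\big)\le(\kappa+\varepsilon h_0)|\mathbb T_n|.\qquad\textbf{qed}$$

**Corollary 5.3 (Vafa–Witten theorem).** Let $\pi$ be an isometry of the form $x\mapsto(\pm x_i+c_i)_i$ that reverses only long directions. Let $q$ be a gluonic observable with $\pi q=-q$, and put
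$$p_n(h)=\frac1{|\mathbb T_n|}\log\int e^{h\sum_xq_x}\,d\mu_n .$$
Then
$$\limsup_{n\to\infty}|p_n(h)|=o(h)\qquad\text{and}\qquad\lim_{h\to0}\,\limsup_{n\to\infty}|p_n'(h)|=0 .$$

Here $p_n'(h)$ is the mean of $q$ in the presence of the source. So the condensate vanishes when the source is removed *after* the infinite-volume limit. For $d=4$ this applies to every continuous, local, parity-odd discretization of the Chern density $\operatorname{tr}F\wedge F$.

*Proof.* Choose $\pi'\in\mathcal E$ with the same linear part as $\pi$. Then $\pi'q$ is a translate of $-q$. Hence $\sum_xq_x=\sum_x\phi_x$ with $\phi=(q-\pi'q)/2$. The function $p_n$ is convex, and $p_n(0)=p_n'(0)=0$. By Theorem 5.1 we have $0\le p_n(h)\le\varepsilon|h|$ for $|h|\le h_0$. For $0<|h|\le h_0/2$, convexity gives $|p_n'(h)|\le p_n(2h)/|h|\le2\varepsilon$. **qed**

**Remark.** A positive measure and reflection positivity are not enough for Corollary 5.3. For $d\ge3$, put independent low-temperature three-state Potts ferromagnets on the hyperplanes $x_1=\text{const}$, with spins $\sigma_x\in\mathbb Z/3$. This model is reflection positive in all coordinate mirrors. Now order the layer $x_1=t$ in the colour $t \bmod 3$. In this Gibbs measure the odd observable $\sin\frac{2\pi}3(\sigma_{x+e_1}-\sigma_x)$ has positive mean, so the free energy has a cusp. In the gauge theory this is prevented by the strict inequalities $c_\rho>0$ in (2).

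## 6 Symmetry of the Gibbs Measures

From now on the lattice is $\mathbb Z^d$. We assume that $m$ is positive definite or that there are no quarks.

For a large constant $c$ we have
$$\log\det(D+m)=\text{const}-\frac12\sum_x\sum_{k\ge1}\frac1k\operatorname{tr}\Big[\Big(1-\frac{m^2-D^2}{c}\Big)^k(x,x)\Big].\tag{4}$$
The term $(x,k)$ depends only on links within distance $k$ of $x$, and it is exponentially small in $k$. Together with Wilson's action, (4) therefore defines an absolutely summable interaction. This interaction is invariant under gauge transforms and lattice isometries.

Its Gibbs measures are gauge invariant, because a gauge transform at one site moves only finitely many links. A measure is called **periodic** if it is invariant under a subgroup of finite index in $\mathbb Z^d$. We use three standard facts [15, Chapters 4, 7, 15 and 16].

- **(G1)** The Gibbs measures form a non-empty compact convex set. Each of them is a unique mixture $\mu=\int\nu\,w_\mu(d\nu)$ of extremal ones, and $w_\mu$ is the image of $\mu$ under a fixed measurable map.
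- **(G2)** Limits of torus measures are Gibbs measures. Limits of Gibbs measures for converging interactions are Gibbs measures for the limit interaction.
- **(G3)** Let $L\subseteq\mathbb Z^d$ have finite index and let $\lambda>0$. Suppose $\mu$ is an $L$-invariant Gibbs measure, and $\mu'$ is one for the weight multiplied by $\exp(\lambda\sum_{x\in L}\psi_x)$. Then $\mu'(\psi)\ge\mu(\psi)$, since both are tangent to the convex pressure.

**Remark.** Every Gibbs measure is carried by the generic stratum, by the argument of [12] for $\mu_0$. Given all other links, the law of a link dominates a fixed positive multiple of Haar measure. Choose loops at the origin, each of which runs exactly once through a link not used by its predecessors. The probability that the first $k$ holonomies miss a given non-empty open set decays exponentially in $k$. So the holonomy group is almost surely dense, and its centralizer is the centre of $G$.

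**Theorem 6.1.**

1. Let $F$ be a gluonic observable, $\pi\in\mathcal E$, $\phi=F-\pi F$ and $\Lambda_n=\{1,\dots,n\}^d$. Then
$$\lim_{n\to\infty}\ \sup_\nu\ \frac1{n^d}\sum_{x\in\Lambda_n}|\nu(\phi_x)|=0,\tag{5}$$
where $\nu$ runs through *all* Gibbs measures and $n$ through the powers of two.
2. If $\mu$ is a periodic Gibbs measure, then $w_\mu$-almost every extremal component of $\mu$ is $\mathcal E$-invariant. In particular, $\mu$ is invariant under $2\mathbb Z^d$.

*Proof.*

1. Identify the sites of $\Lambda_n$ and $\mathbb T_n$. Let $\tilde\nu$ be the marginal of $\nu$ on the links inside $\Lambda_n$, times Haar measure on the other links of the torus. The terms of the interaction that reach across the boundary of $\Lambda_n$ have total size $O(n^{d-1})$, on $\mathbb Z^d$ and on the torus. Hence $\tilde\nu\le e^{O(n^{d-1})}\mu_n$, uniformly in $\nu$. Moreover, $\tilde\nu(\phi_x)=\nu(\phi_x)$ for all but $O(n^{d-1})$ sites. Corollary 5.2 bounds the upper limit in (5) by an arbitrary $\varepsilon$.

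2. Let $\mu$ be $L$-invariant. By uniqueness in (G1), so is $w_\mu$. Thus $\int|\nu(\phi_x)|\,w_\mu(d\nu)$ has the same value for all $x\in L$. Since $L$ has positive density, (5) forces this value to be zero. Now let $\pi$ run through $\mathcal E$ and $F$ through a countable dense set. **qed**

The conclusion extends to order parameters built from quarks, to which the phase argument of [24] does not apply. For $\pi\in\mathcal E$ choose signs with $s_xs_y\eta_{xy}=\eta_{\pi x,\pi y}$. Let $\pi$ act linearly on the quarks by $\chi_x\mapsto s_x\chi_{\pi x}$ and $\bar\chi_x\mapsto s_x\bar\chi_{\pi x}$.

**Corollary 6.2.** In almost every extremal component of a periodic Gibbs measure, all correlation functions of gauge and quark fields are $\mathcal E$-invariant.

*Proof.* By Wick's rule, these functions are expectations of polynomials in the entries of the bounded propagator $(D+m)^{-1}$, with coefficients depending on $U$. The action of $\pi$ on $U$ turns the entry at $(x,y)$ into $s_xs_y$ times the entry at $(\pi x,\pi y)$. Apply Theorem 6.1. **qed**

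## 7 Reflection Positivity and Rotations

The **mirrors** of $\mathbb Z^d$ are the hyperplanes $x_i=t$ with $t\in\frac12\mathbb Z$ and $x_i\pm x_j=t$ with $t\in\mathbb Z$. Their reflections generate all isometries of the lattice. For such a reflection $\theta$, a measure $\mu$ is **$\theta$-positive** if $\mu(F\,\theta F)\ge0$ for all gauge invariant gluonic $F$ supported in one of the two closed half-spaces.

**Theorem 7.1.** In pure Yang–Mills theory, every periodic Gibbs measure is invariant under all isometries of $\mathbb Z^d$ and is $\theta$-positive for all mirrors. The same holds for almost every extremal component of it.

A cubic torus is not separated by a diagonal mirror, so different mirrors require different tori. These tori might select different Gibbs measures. Theorem 6.1 allows us to transfer positivity to all of them.

**Proposition 7.2.** Let $\mu$ be a periodic Gibbs measure. Then $\mu$ is $\theta$-positive for every link reflection. If there are no quarks, it is $\theta$-positive for every mirror.

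*Proof.*

1. Fix $F$ and put $\psi=-F\,\theta F$, so that $\theta\psi=\psi$. Let $v\in\{e_i,\,e_i\pm e_j\}$ be normal to the mirror, and set $L=\mathbb Zv+(v^\perp\cap\mathbb Z^d)$. Choose a power of two $r$ much larger than the support of $\psi$, and put $y=rv/2\in2\mathbb Z^d$.

2. For a power of two $k$, consider the torus $\mathbb Z^d/2krL$. The reflection $\theta$ acts on it and fixes two hyperplanes, namely the mirror and its translate by $krv$. They cut the torus into two halves. Multiply the weight by
$$\exp\Big(\lambda\sum_{x\in y+rL}\psi_x\Big),\qquad\lambda>0 .$$
The added terms do not meet the two hyperplanes, and $\theta$ exchanges those of the two halves.

3. The resulting measure is $\theta$-positive. For a link reflection the torus is cubic, and this is Lemma 3.4. For the other mirrors, condition on the links lying in the two hyperplanes. For a coordinate mirror the halves are then independent mirror copies. For a diagonal mirror they interact only through plaquettes cut along a diagonal. Such a plaquette has the weight $e^{\beta\operatorname{Re}\operatorname{tr}(a\,(\theta a)^{-1})}$, where $a$ is the transport along its two links in one half. By (2), the conditional expectation of $F\,\theta F$ is a sum of squared moduli.

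4. Let $k\to\infty$ along a subsequence. By (G2) we obtain an $rL$-invariant, $\theta$-positive Gibbs measure $\nu_\lambda$ for the perturbed weight. By (G3), $\nu_\lambda(\psi_y)\ge\mu(\psi_y)$.

5. Let $\lambda\to0$ along a subsequence. The limit $\nu_0$ is a periodic, $\theta$-positive Gibbs measure for the original interaction. By Theorem 6.1, both $\mu$ and $\nu_0$ are invariant under translation by $y$. Therefore
$$\mu(\psi)=\mu(\psi_y)\le\nu_0(\psi_y)=\nu_0(\psi)\le0.\qquad\textbf{qed}$$

*Proof of Theorem 7.1.* By Theorem 6.1, almost every extremal component $\nu$ is $2\mathbb Z^d$-invariant. Being extremal, it is ergodic for this group. By Proposition 7.2 it is $\theta$-positive for every mirror.

Let $F$ be gauge invariant and $\phi=F-\theta F$. Let $A_j$ be the average of $\phi_x$ over the points of $2\mathbb Z^d$ in a cube of side $j$, placed so that $A_j$ is supported in one half-space. The mean ergodic theorem gives $A_j\to\nu(\phi)$ and $\theta A_j\to-\nu(\phi)$ in $L^2(\nu)$. Hence
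$$0\le\lim_j\nu(A_j\,\theta A_j)=-\nu(\phi)^2,$$
so $\nu(\phi)=0$. As $\nu$ is gauge invariant, it is $\theta$-invariant. Both properties pass to mixtures. **qed**

**Corollary 7.3.** In pure Yang–Mills theory, (5) holds for every isometry $\pi$ of $\mathbb Z^d$.

*Proof.* Suppose there are Gibbs measures $\nu_n$, for arbitrarily large $n$, for which the average in (5) is at least $\varepsilon>0$. Consider the uniform distributions on the translates of $\nu_n$ by $\Lambda_n$. Along a subsequence they converge to a translation invariant probability measure $\omega$ on the compact set of Gibbs measures, with $\int|\nu(\phi)|\,\omega(d\nu)\ge\varepsilon$.

The barycentre $\mu$ of $\omega$ is a translation invariant Gibbs measure, and $w_\mu=\int w_\nu\,\omega(d\nu)$ by (G1). By Theorem 7.1, $w_\mu$ is carried by $\pi$-invariant measures. So $\omega$-almost every $\nu$ is $\pi$-invariant, a contradiction. **qed**

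## 8 Summary and Discussion

We have shown that a local parity-odd source coupled to the gauge field cannot change the free energy to first order. This holds at every coupling and for all non-negative masses of staggered quarks. For positive masses, it follows that every homogeneous phase respects parity. The proof combines the chessboard seminorm with the invertibility of the kernel between neighbouring layers. It uses neither correlation inequalities nor an expansion.

For pure Yang–Mills theory the conclusion is complete as far as lattice isometries are concerned. No phase is crystalline, and none prefers an axis or an orientation. Arbitrary boundary conditions can violate these symmetries only on sets of density zero. In particular, four-dimensional $SU(3)$ theory has, at every $\beta>0$, an extremal Gibbs measure that has all lattice symmetries and is reflection positive in all mirrors at once.

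The lattice bootstrap [17] imposes exactly these symmetry and positivity conditions. Theorem 7.1 shows that they are satisfied in every periodic phase. For two-point functions of spin systems, simultaneous positivity in axis and diagonal mirrors was recently verified model by model in [20].

All our results concern a fixed, arbitrary lattice spacing. We prove nothing about the continuum limit, the mass gap or the number of phases. The following questions remain open.

- *Shifts and rotations with quarks.* Theorem 6.1 allows period two. Breaking of the single-site shift has been observed numerically for a smeared staggered action [9], so this may be a real possibility.

- *Other fermions.* Lemma 4.4 uses that the staggered hopping term is non-degenerate. The Wilson hopping term contains a projector, and Wilson fermions are expected to break parity in the Aoki phase [3]. Do the gluonic order parameters still vanish there?

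- *Charge conjugation.* It is not a lattice isometry, and our argument does not exclude its spontaneous breaking.

- *Rates.* The constants in Lemma 4.4 come from a density argument. Can $o(h)$ in Corollary 5.3 be improved to $O(h^2)$ for all polynomial observables?
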